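\documentclass[11pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Particle Ranks and Time Decay in a One Dimensional Two Component Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glassey, Pankavich and Schaeffer proved space-time bounds for a neutral
two-species plasma on the line, classical or relativistic, and deduced that
the local charges and the electric field tend to zero. We give a short proof
of these results. The force on a particle is twice the difference between its
rank in its own species and its rank in the whole plasma, and these two ranks
have the same distribution. The main identity follows from this fact and the
product rule.
\end{abstract}

\section{Introduction}

We study two oppositely charged species moving on a line without collisions:
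\begin{equation}\label{sys}
\left\{\begin{gathered}
\partial_t f_\pm+\omega_\pm(v)\,\partial_x f_\pm\pm E(t,x)\,\partial_v f_\pm=0,\\
F_\pm(t,x)=\int f_\pm(t,x,v)\,dv,\\
E(t,x)=\frac12\left(\int_{-\infty}^x (F_+-F_-)\,dy-\int_x^\infty (F_+-F_-)\,dy\right).
\end{gathered}\right.
\end{equation}
The unknown $f_\pm$ is the phase space density, at time $t\ge0$, position
$x\in\mathbb R$ and momentum $v\in\mathbb R$, of particles with charge $\pm1$
and mass $m_\pm>0$. The velocity laws
$$\omega_\pm(v)=\frac{v}{m_\pm}\qquad\text{and}\qquad
\omega_\pm(v)=\frac{v}{\sqrt{m_\pm^2+v^2}}$$
give, respectively, the Vlasov-Poisson system (VP) and its relativistic version
(RVP). Throughout, the initial data are $C^1$, nonnegative, compactly supported
and neutral:
\begin{equation}\label{neutral}
\iint f_+(0,x,v)\,dv\,dx=\iint f_-(0,x,v)\,dv\,dx=:\mu .
\end{equation}
As in \cite{GPS}, we work with the global classical solution. Its support is
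bounded on bounded time intervals, and $0\le f_\pm\le A$, where $A$ is an upper
bound for the data. Constants $C$ depend only on the data and the masses unless
we say otherwise.

For large time behavior in three dimensions see \cite{IR}, \cite{Per}, and for
a single species on the line see \cite{BKR}, \cite{Sch}. The results proved
below are due to Glassey, Pankavich and Schaeffer \cite{GPS}. They derive a
local balance law with several flux terms, and integrate the field terms by
parts to find their sign. The summary \cite{GPS2} takes the same route, and we
know of no shorter one in the literature. We keep their monotone quantity,
which is momentum weighted by cumulative charge, and their symmetrization in
two momenta. Quantities of this kind go back to Bony \cite{Bony}, and related
kinetic estimates appear in \cite{Moini}, \cite{Serre}. What is new here is the
way the force is handled. Written as a difference of two equally distributed
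ranks, it contributes a square, and no balance law is needed.

Section 2 proves the main theorem, for VP and RVP at once. In Section 3,
ranking the particles by momentum gives the bounds on $F_\pm$, and we deduce
that the local charges decay uniformly in space. In Section 4 this uniformity
and the energy bound give the decay of the field. The masses are arbitrary
throughout, whereas Sections 3 and 4 of \cite{GPS} take them equal.

\section{The Rank Identity}

Define the kinetic energy of a particle by
$$h_\pm(v)=\frac{m_\pm^2+v^2}{2m_\pm}\quad\text{for VP},\qquad
h_\pm(v)=\sqrt{m_\pm^2+v^2}\quad\text{for RVP}.$$
In both cases $h_\pm'=\omega_\pm$ is increasing and $h_\pm\ge|v|$. Let $H$ be
the value at $t=0$ of the energy
$\sum_\pm\iint h_\pm f_\pm\,dv\,dx+\frac12\int E^2\,dx$.

\begin{theorem}\label{main}
For a solution of VP or RVP, set
\begin{align*}
K_\pm(t)&=\iiint f_\pm(t,x,v)f_\pm(t,x,w)\,(v-w)
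\big(\omega_\pm(v)-\omega_\pm(w)\big)\,dw\,dv\,dx,\\
Q(t)&=\int E^2\,(F_++F_-)\,dx .
\end{align*}
The three integrands are nonnegative, and
$$\int_0^\infty\big(2K_++2K_-+Q\big)\,dt\le 8\mu H .$$
\end{theorem}

For VP the weight in $K_\pm$ is $(v-w)^2/m_\pm$, so this contains all the
assertions of \cite[Theorem 2.1]{GPS}.

\medskip\noindent
{\bf Proof:} The integrands are nonnegative because $\omega_\pm$ increases.
For a pair $\psi=(\psi_+,\psi_-)$ of $C^1$ functions of $(t,x,v)$, write its
sum over all particles and its derivative along trajectories as
$$\av{\psi}=\sum_\pm\iint\psi_\pm f_\pm\,dv\,dx,\qquad
\dot\psi_\pm=(\partial_t+\omega_\pm\partial_x\pm E\partial_v)\psi_\pm .$$
The Vlasov equations say that $\frac{d}{dt}\av{\psi}=\av{\dot\psi}$. In
particular, each species keeps the total number $\mu$.

Give a particle at $x$ a rank $r$ within its own species, and a rank $s$ within
the whole plasma:
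$$r_\pm(t,x)=\int_{-\infty}^xF_\pm(t,y)\,dy,\qquad s=\frac{r_++r_-}{2}.$$
Each increases from $0$ to $\mu$ as $x$ runs over $\mathbb R$. By neutrality
$E=r_+-r_-$, and integration of (\ref{sys}) gives
$\partial_tr_\pm=-\int\omega_\pm f_\pm\,dv$. Hence
\begin{equation}\label{motion}
\dot v=\pm E=2(r_\pm-s),\qquad
\dot r_\pm=\int\big(\omega_\pm(v)-\omega_\pm(w)\big)f_\pm(t,x,w)\,dw .
\end{equation}
Also $\frac{d}{dt}\av{h}=\av{\omega\dot v}=-\int E\,\partial_tE\,dx$, which is
conservation of energy:
\begin{equation}\label{energy}
\av{h}+\frac12\int E^2\,dx=H .
\end{equation}

Since $F_\pm\,dx=dr_\pm$ and $(F_++F_-)\,dx=2\,ds$, both ranks are uniformly
distributed on $[0,\mu]$. Thus $\av{r^2}=\av{s^2}=\frac23\mu^3$, and
\begin{equation}\label{square}
\av{r\dot v}=\av{2r(r-s)}=\av{(r-s)^2}+\av{r^2}-\av{s^2}=\frac14Q .
\end{equation}
Exchanging $v$ and $w$ gives $\av{v\dot r}=\frac12(K_++K_-)$. By the product
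rule,
\begin{equation}\label{identity}
\frac{d}{dt}\av{rv}=\frac12(K_++K_-)+\frac14Q .
\end{equation}
Finally $|\av{rv}|\le\mu\av{h}\le\mu H$ for all $t$, so integrating
(\ref{identity}) proves the theorem. \hfill$\square$

\section{Estimates on the Charge Densities}

We turn to the consequences of Theorem \ref{main}, starting with those of the
bound on $K_\pm$.

\begin{theorem}\label{density}
Solutions of VP satisfy
$$\int_0^\infty\!\!\int F_\pm^4\,dx\,dt\le C,$$
and solutions of RVP satisfy
$$\int_0^\infty\left(\int F_\pm^{7/4}\,dx\right)^4dt\le C.$$
\end{theorem}
{\bf Proof:} Fix $t$, $x$ and the species, and omit them from the notation.
Let
$$k=\iint f(v)f(w)\,(v-w)\big(\omega(v)-\omega(w)\big)\,dw\,dv,$$
so that $\int k\,dx=K$. The rank in momentum, $u(v)=\int_{-\infty}^vf(w)\,dw$,
increases from $0$ to $F$ and satisfies $|u(v)-u(w)|\le A|v-w|$. Substituting
$a=u(v)$ and $b=u(w)$, we get for $\theta>0$
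\begin{equation}\label{spread}
A^\theta\iint|v-w|^\theta f(v)f(w)\,dw\,dv\ \ge\
\int_0^F\!\!\int_0^F|a-b|^\theta\,da\,db=\frac{2F^{2+\theta}}{(\theta+1)(\theta+2)} .
\end{equation}
For VP, the choice $\theta=2$ gives $F^4\le6A^2m\,k$, and Theorem \ref{main}
applies.

For RVP we have $\omega'=m^2/h^3$, and $h\le h(v)+h(w)$ between $v$ and $w$.
Therefore
$$m^2(v-w)^2\le(v-w)\big(\omega(v)-\omega(w)\big)\,\big(h(v)+h(w)\big)^3 .$$
Take fourth roots and insert the result in (\ref{spread}) with
$\theta=\frac12$. With $e=\int hf\,dv$, H\"older's inequality yields
$F^{5/2}\le Ck^{1/4}(eF)^{3/4}$, that is, $F^{7/4}\le Ck^{1/4}e^{3/4}$.
H\"older's inequality in $x$ and (\ref{energy}) now give
$\big(\int F^{7/4}\,dx\big)^4\le CH^3K$, and Theorem \ref{main} applies again.
\hfill$\square$

\begin{theorem}\label{local}
For a solution of VP or RVP and every $R>0$,
$$\lim_{t\to\infty}\ \sup_{a\in\mathbb R}\ \int_{|x-a|<R}(F_++F_-)(t,x)\,dx=0 .$$
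\end{theorem}
{\bf Proof:} Choose a nonnegative $\chi\in C_c^1(\mathbb R)$ equal to $1$ on
$[-R,R]$. It suffices to show that $q(t)=\sup_a\av{\chi(x-a)}$ tends to zero.
By H\"older's inequality and Theorem \ref{density}, $q^p$ is integrable on
$[0,\infty)$, with $p=4$ for VP and $p=7$ for RVP. Since
$|\omega_\pm|\le h_\pm/m_\pm$, (\ref{energy}) gives
$$\left|\frac{d}{dt}\av{\chi(x-a)}\right|=\big|\av{\omega\,\chi'(x-a)}\big|\le L,$$
where $L>0$ depends on $\chi$ but not on $a$ or $t$. So $q$ is $L$-Lipschitz.
It is then at least $q(t)/2$ on $[t,\,t+q(t)/(2L)]$, and, as in Barbalat's
lemma,
$$q(t)^{p+1}\le2^{p+1}L\int_t^\infty q(\tau)^p\,d\tau\longrightarrow0 .$$
This proves the theorem. \hfill$\square$

\section{Decay of the Electric Field}

Two statements about the field remain. The one-line proof of the first is that
of \cite{GPS}.

\begin{theorem}\label{cube}
For a solution of VP or RVP,
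$$\int_0^\infty\|E(t)\|_\infty^3\,dt\le24\mu H .$$
\end{theorem}
{\bf Proof:} The field has compact support in $x$ and
$|\partial_x(E^3)|\le3E^2(F_++F_-)$, so $\|E(t)\|_\infty^3\le3Q(t)$. Now use
Theorem \ref{main}. \hfill$\square$

\begin{theorem}\label{field}
For a solution of VP or RVP,
$$\lim_{t\to\infty}\|E(t)\|_\infty=0 .$$
\end{theorem}
{\bf Proof:} If $|y-a|<R$, then
$$|E(t,a)|\le|E(t,y)|+\int_{|x-a|<R}(F_++F_-)\,dx .$$
Average over these $y$. By the Cauchy-Schwarz inequality and (\ref{energy}),
$$\|E(t)\|_\infty\le\sqrt{H/R}+\sup_a\int_{|x-a|<R}(F_++F_-)\,dx .$$
Let $t\to\infty$, using Theorem \ref{local}, and then let $R\to\infty$.
\hfill$\square$

\bigskip
\noindent\underline{\textbf{Remarks:}}

\medskip\noindent
\textbf{1.} The proofs of Theorem \ref{field} in \cite{GPS} and \cite{GPS2}
differentiate $Q$ and control the result by moment interpolation, with a
separate argument for RVP in \cite{GPS}. That step is unnecessary once the
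local charges are known to decay uniformly in the center $a$.

\medskip\noindent
\textbf{2.} The rank argument also shows that $\av{\varphi(r)v}$ is
nondecreasing for every nondecreasing $\varphi\in C^1[0,\mu]$. Indeed, let
$\Phi'=\varphi$. Since $\Phi$ is convex and $r$, $s$ have the same
distribution,
$$\av{\varphi(r)\dot v}=2\av{\Phi'(r)(r-s)}\ge2\av{\Phi(r)-\Phi(s)}=0,$$
while $\av{v\varphi'(r)\dot r}\ge0$ by exchanging $v$ and $w$.

\medskip\noindent
\textbf{3.} Section 2 holds without change for any convex $C^2$ kinetic
energies with $h_\pm\ge|v|$. The formula $\dot v=2(r-s)$, however, is special
to a neutral plasma with two species. We do not address the two questions left
open in \cite{GPS} concerning more species and a rate of decay.

\end{document}
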